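\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\recol}[1]{\textup{\textsc{Recol}}\ensuremath{(#1)}}
\newcommand{\cP}{\ensuremath{\mathsf{P}}}
\newcommand{\cNP}{\ensuremath{\mathsf{NP}}}
\newcommand{\cPS}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lev}{\operatorname{lev}}

\title{Recoloring Digraph Homomorphisms: Arbitrary Loops and No Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $H$-Recoloring problem asks whether two homomorphisms to a digraph $H$ are connected by changes of one vertex at a time. We give a polynomial-time algorithm for every digraph $H$, with loops anywhere, that has no 4-cycle of algebraic girth 0 and in which every transitive triangle carrying a loop is symmetric. This contains the loopless and the reflexive theorem of L\'ev\^eque, M\"uhlenthaler and Suzan, and it covers all square-free graphs with arbitrary loops. The condition on triangles cannot be dropped. We also show that every language in \cNP{} is polynomial-time equivalent to $H$-Recoloring for some bipartite undirected graph $H$. Hence the conjectured dichotomy between \cP{} and \cPS-complete is false unless $\cP=\cNP$.
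\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether one solution of a combinatorial problem can be turned into another by small changes that never leave the set of solutions~\cite{Ito}. We study this question for homomorphisms to a digraph $H$, also called \emph{$H$-colorings}. An instance of \emph{$H$-Recoloring}, or \recol{H}, is a digraph $G$ with two $H$-colorings $\alpha$ and $\beta$. We have to decide whether $\beta$ can be reached from $\alpha$ through $H$-colorings by recoloring one vertex at a time. Undirected graphs are treated as symmetric digraphs.

For each $H$, deciding whether an $H$-coloring exists is in \cP{} or \cNP-complete~\cite{Bulatov,Zhuk}. M\"uhlenthaler, Siggers and Suzan~\cite{MSS} conjectured an analogue for recoloring: for each undirected graph $H$, the problem \recol{H} is in \cP{} or \cPS-complete.

On the algorithmic side, Wrochna~\cite{Wrochna} solved \recol{H} for loopless square-free graphs. L\'ev\^eque, M\"uhlenthaler and Suzan~\cite{LMS} extended his method to digraphs with no 4-cycle of algebraic girth 0, that is, no cycle on four distinct vertices with two forward and two backward arcs. They require in addition that $H$ be loopless, or that $H$ be reflexive and have no \emph{transitive triangle} (distinct vertices with $a\to b\to c$ and $a\to c$). Our first result allows any set of loops. Call a triangle \emph{looped} if at least one of its vertices has a loop, and \emph{symmetric} if all six arcs between its vertices are present.

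\begin{theorem}\label{thm:main}
Let $H$ be a digraph, with loops allowed, that has no 4-cycle of algebraic girth 0 and in which every looped transitive triangle is symmetric. Then $H$-Recoloring admits a polynomial-time algorithm, even if $H$ is part of the input.
\end{theorem}

This contains both theorems of~\cite{LMS}. For undirected graphs the condition on triangles is void, so every square-free graph is covered, wherever its loops are. The reflexive case of that statement is due to~\cite{MSS}. For digraphs the condition on triangles cannot simply be omitted.

\begin{theorem}\label{thm:hard}
There is a reflexive digraph $H$ on 12 vertices with no 4-cycle of algebraic girth 0 for which $H$-Recoloring is \cPS-complete.
\end{theorem}

One would like to continue up to the conjectured dichotomy. Our third result shows that this is impossible, already for undirected graphs.

\begin{theorem}\label{thm:universal}
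For every language $L\in\cNP$ there is a bipartite undirected graph $H$ such that \recol{H} is in \cNP, the language $L$ is polynomial-time many-one reducible to \recol{H}, and \recol{H} is polynomial-time Turing reducible to $L$.
\end{theorem}

If $\cP\ne\cNP$, then by Ladner's theorem~\cite{Ladner} some $L\in\cNP\setminus\cP$ is not \cNP-hard under Turing reductions. Applying Theorem~\ref{thm:universal} to SAT and to this language gives the following.

\begin{corollary}
There is a graph $H$ for which $H$-Recoloring is \cNP-complete. If $\cP\neq\cNP$, there is a graph $H$ for which it is neither in \cP{} nor \cNP-hard, so the dichotomy conjecture is false.
\end{corollary}

\subsection{Our results and their relation to earlier algorithms}

The algorithms of~\cite{Wrochna,LMS} rely on one of two properties of a recoloring step. In the loopless case, the neighbors of the recolored vertex all have one color. In the reflexive case, each of them has its old or its new color. With arbitrary loops, a single sequence can need both kinds of step. We replace the two properties by a \emph{skeleton}: an auxiliary graph with an involution, in which the neighborhoods of $H$ are subtrees. Theorem~\ref{thm:skeleton} gives an algorithm for digraphs with a skeleton. Besides Theorem~\ref{thm:main}, it covers many digraphs that are rich in 4-cycles of algebraic girth 0 (Corollary~\ref{cor:powers}).

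We keep Wrochna's idea that the walk of one vertex determines the walks of all others. Our greedy test and our shortening of periodic walks have counterparts in~\cite{LMS}. We justify both by taking medians, as is done for 2-CNF formulas in~\cite{GKMP}. The vertices that we add inside triangles resemble the clique vertices of~\cite{MSS}.

For Theorem~\ref{thm:universal} we let recoloring simulate a machine. Such simulations were used by Wrochna~\cite{Wrochna18} to prove \cPS-hardness. The difficulty here is the upper bound, since the input graph is arbitrary and need not look like a tape. We design $H$ so that every instance either gets stuck quickly or behaves like a family of independent machines.

We do not classify the digraphs without 4-cycles of algebraic girth 0 that have non-symmetric looped transitive triangles. Theorem~\ref{thm:hard} only shows that some of them are hard.

\subsection{Related work}

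The problem \recol{K_k} is in \cP{} for $k=3$~\cite{CHJ} and \cPS-complete for $k\ge4$~\cite{BC}. More generally, the circular clique $C_{p,q}$ gives a polynomial problem if $2\le p/q<4$ and a \cPS-complete one if $p/q\ge4$~\cite{BMMN}. Further hard cases come from quadrangulations and triangulations of the sphere~\cite{LNS20}. For reflexive undirected $H$, girth at least 5 was treated in~\cite{LNS23} and square-freeness in~\cite{MSS}. These two papers also treat reflexive instances in a variant where a looped vertex may only move to an adjacent color; we use the definition of~\cite{LMS} throughout. Wrochna's argument allows loops as long as no two looped vertices are adjacent and no triangle is looped (see~\cite{LNS23}).

Other tractable digraphs include transitive tournaments~\cite{DS} and those obtained by Kimura~\cite{Kimura} from partial polymorphisms. For Boolean constraint languages a dichotomy between \cP{} and \cPS-complete does hold~\cite{GKMP,Sch}.

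\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:skeleton} gives the algorithm for digraphs with a skeleton, and Section~\ref{sec:loops} derives Theorem~\ref{thm:main}. Sections~\ref{sec:hard} and~\ref{sec:universal} prove Theorems~\ref{thm:hard} and~\ref{thm:universal}; neither depends on the algorithm.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Recoloring.} We write $N^+(a)$ and $N^-(a)$ for the out- and in-neighborhood of $a$, and call both of them \emph{neighborhoods}. Two vertices are \emph{adjacent} if there is an arc between them in some direction. Walks may use arcs in either direction unless they are called directed. A \emph{move} changes the color of one vertex and yields an $H$-coloring. Two colorings are \emph{connected} if moves lead from one to the other. Components of $G$ can be treated separately and one-vertex components are trivial. So we assume that $G$ is weakly connected and has $n\ge2$ vertices.

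If $H$ is a retract of $H'$, then two $H$-colorings are connected as $H$-colorings if and only if they are connected as $H'$-colorings: apply the retraction to each coloring of a sequence.

\paragraph{Walks and trees.} A walk in a simple graph $K$ is \emph{reduced} if it never traverses an edge and immediately returns along it. Products of walks are always reduced after concatenation. The reduced walks starting at a fixed vertex form a tree $T$, the \emph{universal cover} of $K$, in which a walk is adjacent to its extensions by one edge. Let $\pi$ map each walk to its last vertex. The path $[s,t]$ between two points of $T$ projects under $\pi$ to the reduced walk $s^{-1}t$. The \emph{median} of three points is the point that lies on all three paths between them. We use two standard facts about trees; for the second see~\cite{Serre}.
\begin{itemize}
\item[(T1)] If $s,s'$ are within distance $\rho$ and so are $t,t'$, then every point of $[s,t]$ at distance more than $\rho$ from both $s$ and $t$ lies on $[s',t']$, and the two paths pass it in the same direction.
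\item[(T2)] For a nonempty reduced closed walk $R$ at the root, the automorphism $g\colon s\mapsto Rs$ of $T$ translates a line, its \emph{axis}, by some distance $\lambda$ with $1\le\lambda\le|R|$. For each $s$, the path $[s,g(s)]$ contains the point of the axis nearest to $s$.
\end{itemize}
Since $\pi g=\pi$, the projection of the axis has period $\lambda$.

\section{Digraphs with a skeleton}\label{sec:skeleton}

In this section we prove our general algorithmic result.

\begin{definition}
A \emph{skeleton} of a digraph $H$ is a simple graph $K$ on $V(H)$ together with an automorphism $\theta$ of $K$ with $\theta^2=\mathrm{id}$, such that:
\begin{itemize}
\item[(S1)] for every $a$, each of $N^+(a)$ and $N^-(a)$ contains $\theta(a)$ and induces a tree in $K$;
\item[(S2)] if two vertices both lie in two neighborhoods, they are joined by the same path in both trees;
\item[(S3)] for every arc $a\to b$, the map $\theta$ takes the path from $\theta(a)$ to $b$ in $N^+(a)$ to the path from $a$ to $\theta(b)$ in $N^-(b)$.
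\end{itemize}
A set of colors is \emph{convex} if it meets each neighborhood in a subtree or not at all.
\end{definition}

\begin{theorem}\label{thm:skeleton}
Suppose we are given a digraph $H$ with a skeleton, a loopless digraph $G$, a convex list $L(v)\subseteq V(H)$ for each $v\in V(G)$, and two $H$-colorings $\alpha,\beta$ that respect the lists. We can decide in polynomial time whether $\alpha$ and $\beta$ are connected through colorings that respect the lists.
\end{theorem}

\begin{corollary}\label{cor:powers}
Let $F$ be a digraph whose underlying simple graph $K$ has girth greater than $4r$, and let $\theta$ be an automorphism of $K$ with $\theta^2=\mathrm{id}$. Define $H$ by letting $a\to b$ if $F$ has a directed path of length at most $r$, possibly $0$, from $\theta(a)$ to $b$. Then \recol{H} is in \cP{} for loopless instances, and for all instances if $H$ is loopless or reflexive.
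\end{corollary}
\begin{proof}
Both neighborhoods of $a$ are subtrees of the ball of radius $r$ around $\theta(a)$. Paths in them have length at most $2r$, so they are the unique shortest paths of $K$ between their ends. Hence $(K,\theta)$ is a skeleton. Loops of $G$ cannot occur if $H$ is loopless, and they are irrelevant if $H$ is reflexive.
\end{proof}

Taking $\theta=\mathrm{id}$ gives the $r$-th powers of reflexive digraphs of girth greater than $4r$. Taking the symmetric cycle of length $2p$, the antipodal map and $r=p-2q$ gives $C_{2p,2q}$, which retracts to $C_{p,q}$. The girth condition then reads $p/q<4$. So we recover the positive result of~\cite{BMMN}, and their negative result shows that girth $4r$ does not suffice.

In the rest of the section all colorings respect the lists, $c=|V(H)|$, and $q$ is a fixed vertex of $G$.

\subsection{Lifts}

For adjacent colors $a,b$, let $P(a,b)$ be the path from $\theta(a)$ to $b$ in a neighborhood of $a$ that contains $b$. It is well defined by (S2), and (S3) says that
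\begin{equation}\label{eq:rev}
P(b,a)=\theta(P(a,b))^{-1}.
\end{equation}

\begin{lemma}\label{lem:subpath}
If $a\to b$ and $P(a,b)$ has a subpath from $s$ to $t$, in the same direction, then $\theta(s)\to t$ and $P(\theta(s),t)$ is this subpath.
\end{lemma}
\begin{proof}
By (S1), we have $a\to t$ and $P(a,t)$ is a prefix of $P(a,b)$. By~\eqref{eq:rev}, the path $P(t,a)$ in $N^-(t)$ passes through $\theta(s)$. So $\theta(s)\to t$ and $P(t,\theta(s))$ is a prefix of $P(t,a)$. Now apply~\eqref{eq:rev} again.
\end{proof}

A \emph{step} is a move in which the old and the new color are adjacent in $K$. Consider any move of $v$ from $a$ to $b$. Each arc at $v$ confines the color of $v$ to a neighborhood that contains $a$ and $b$. By (S2), these neighborhoods all contain the same path from $a$ to $b$, and by convexity this path lies in $L(v)$. Hence every move can be replaced by steps. A walk $Q$ in $K$ is \emph{realizable} for a pair of colorings $(f,f')$ if there is a sequence of steps from $f$ to $f'$ in which the walk traced by $q$ reduces to $Q$.

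For a coloring $f$ and a walk $W=v_0v_1\dots v_k$ in $G$, put $P_i=P(f(v_{i-1}),f(v_i))$ and
\[
f(W)=\theta(P_1)\,P_2\,\theta(P_3)\,P_4\cdots .
\]
This is a walk in $K$ from $f(v_0)$ to $\theta^k(f(v_k))$ of length at most $ck$. Let $T_v$ be the universal cover of $K$ rooted at $\alpha(v)$. The walk $W$ defines an isomorphism
\[
\varphi_W\colon T_{v_k}\to T_{v_0},\qquad s\mapsto\alpha(W)\,\theta^k(s).
\]
We have $\pi\varphi_W=\theta^k\pi$ and $\varphi_{WW'}=\varphi_W\varphi_{W'}$. By~\eqref{eq:rev}, also $\varphi_{W^{-1}}=\varphi_W^{-1}$.

A \emph{lift} of a coloring $f$ is a tuple $x$ of points $x_v\in T_v$ with $\pi(x_v)=f(v)$ such that, for adjacent $u$ and $v$,
\begin{equation}\label{eq:lift}
[\varphi_{vu}(x_u),x_v]\ \text{ projects to }\ P(f(u),f(v)).
\end{equation}
By~\eqref{eq:rev}, the conditions for $(u,v)$ and $(v,u)$ are equivalent. Induction on the length of a walk $W$ from $u$ to $v$ gives
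\begin{equation}\label{eq:walk}
[x_u,\varphi_W(x_v)]\ \text{ projects to }\ f(W).
\end{equation}
In particular, a lift of $f$ is determined by $x_q$. The empty walks form a lift $o$ of $\alpha$.

Suppose that a step takes $v$ from $a$ to $b$ and that $u$ is adjacent to $v$. Then $P(f(u),b)=P(f(u),a)\,(ab)$, because all three walks lie in one induced tree. So moving $x_v$ along the corresponding edge of $T_v$ gives a lift of the new coloring. We call this a step between lifts, and we call two lifts \emph{connected} if steps lead from one to the other. Thus $Q$ is realizable for $(\alpha,\beta)$ if and only if $\beta$ has a lift $x$ with $x_q=Q$ that is connected to $o$.

\begin{lemma}\label{lem:median}
Let $x$ and $y$ be connected lifts.
\begin{enumerate}
\item Every lift $z$ with $z_v\in[x_v,y_v]$ for all $v$ is connected to $x$.
\item If $x\ne y$, some step from $x$ moves a coordinate $x_v$ towards $y_v$.
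\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be as in the first statement. For a lift $w$, let $m$ be the coordinatewise median of $x$, $z$ and $w$. We claim that $m$ is a lift.

The point $m_v$ lies on $[x_v,y_v]$. It is therefore visited on the way from $x$ to $y$, and so $\pi(m_v)\in L(v)$. Now let $u\to v$ be an arc, and put $s=\varphi_{vu}(m_u)$ and $t=m_v$. If $s=t$, then the arc is preserved by (S1), and~\eqref{eq:lift} holds with an empty path. Otherwise, at least two of $\varphi_{vu}(x_u),\varphi_{vu}(z_u),\varphi_{vu}(w_u)$ lie on the same side as $s$ of the first edge of $[s,t]$. Likewise, at least two of $x_v,z_v,w_v$ lie on the same side as $t$ of its last edge. So for one of the three lifts, $[s,t]$ is a subpath of the path in~\eqref{eq:lift}. Lemma~\ref{lem:subpath} proves the claim.

As $w$ goes from $x$ to $y$ by steps, $m$ goes from $x$ to $z$ and makes at most one step each time. This proves the first statement. For the second, take $z=y$ and consider the first change of $m$.
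\end{proof}

\begin{lemma}\label{lem:test}
Given colorings $f,f'$ and a reduced walk $Q$, we can decide in polynomial time whether $Q$ is realizable for $(f,f')$.
\end{lemma}
\begin{proof}
We may assume that $f=\alpha$. Compute the lift $x$ of $f'$ with $x_q=Q$ from~\eqref{eq:lift}, and reject if there is none. Starting from $o$, make steps towards $x$ as long as possible. By Lemma~\ref{lem:median}, we reach $x$ if and only if it is connected to $o$. There are at most $n(|Q|+2cn)$ steps.
\end{proof}

\subsection{Candidate walks}

It remains to find polynomially many walks to test. Put $N=4cn$. For $v\in V(G)$ and $i\in\{0,1\}$, let $W_{v,i}$ be a shortest walk from $q$ to $v$ whose length has parity $i$, if one exists. Its length is less than $2n$. Let $\mathcal C$ be the set of closed walks $W_{u,i}\,(uv)\,W_{v,1-i}^{-1}$ with $u,v$ adjacent. They have even length less than $4n$.

For a coloring $f$, let $\mathcal U(f)$ consist of all prefixes of the reduced walks $f(W_{v,i})$ and $f(C)^{\pm11N}$, where $C\in\mathcal C$. A \emph{candidate} for $(f,f')$ is a walk $UEV^{-1}$ with $U\in\mathcal U(f)$, $V\in\mathcal U(f')$ and $|E|\le1$. We write $f\approx f'$ if some candidate is realizable for $(f,f')$. By Lemma~\ref{lem:test}, this can be decided in polynomial time.

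\begin{lemma}\label{lem:axis}
If $\alpha$ and $\beta$ are connected and $\alpha(C)$ is nonempty for some $C\in\mathcal C$, then $\alpha\approx\beta$.
\end{lemma}
\begin{proof}
Apply (T2) to $\varphi_C\colon s\mapsto\alpha(C)s$, and let $\lambda\le N$ be its translation length. Among the lifts of $\beta$ connected to $o$, choose $x$ with $|x_q|$ minimum. By~\eqref{eq:walk} and (T2), both $o_q$ and $x_q$ are within distance $N$ of the axis.

Suppose that $|x_q|>10N$, and put $\gamma_v=[o_v,x_v]$. By Lemma~\ref{lem:median}, there is a sequence of steps from $o$ to $x$ in which every $v$ follows $\gamma_v$. Let $y$ be a lift in this sequence with $|y_q|=5N$. Let $W$ be a shortest walk from $q$ to $v$. By~\eqref{eq:walk}, the map $\varphi_W$ takes $o_v,y_v,x_v$ to within distance $N/4$ of $o_q,y_q,x_q$, respectively. So $y_v$ is at distance at least $4N$ from both ends of $\gamma_v$. By (T1), the part of $\gamma_v$ within distance $3N$ of $y_v$ is mapped into $\gamma_q$ and into the axis. Hence its projection has period $\lambda$.

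Let $y'_v$ be the point $\lambda$ edges beyond $y_v$ on $\gamma_v$, so that $\pi(y'_v)=\pi(y_v)$. Let $u$ and $v$ be adjacent. The map $\varphi_{vu}$ takes $o_u,y_u,x_u$ to within distance $c$ of $o_v,y_v,x_v$. By (T1), the point $\varphi_{vu}(y_u)$ lies on $\gamma_v$, and $\varphi_{vu}(y'_u)$ lies $\lambda$ edges beyond it. Thus the path in~\eqref{eq:lift} for $y'$ arises from the one for $y$ by sliding it by $\lambda$ within the periodic part of $\gamma_v$. The two have the same projection, so $y'$ is a lift of the same coloring as $y$.

By Lemma~\ref{lem:median}, $y'$ is connected to $x$. Project the steps from $o$ to $y$, followed by those from $y'$ to $x$. This gives a sequence from $\alpha$ to $\beta$ in which the walk of $q$ reduces to length at most $|x_q|-\lambda$, a contradiction.

So $|x_q|\le10N$. The point $U$ of the axis nearest to $x_q$ is within distance $11N$ of $o_q$, so it is a prefix of $\alpha(C)^{11N}$ or of $\alpha(C)^{-11N}$. By~\eqref{eq:walk} and (T2), we have $U=x_qV$ for a prefix $V$ of $\beta(C)$. Hence $x_q=UV^{-1}$ is a candidate.
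\end{proof}

For a color $a$, let $\kappa_a$ send $v$ to $\theta^{|W|}(a)$, where $W$ is a walk from $q$ to $v$. We use $\kappa_a$ only if it does not depend on the choice of walks and is a coloring.

\begin{lemma}\label{lem:bridge}
If $\alpha$ and $\beta$ are connected and $\alpha(C)$ is empty for all $C\in\mathcal C$, then $\alpha\approx\beta$, or $\alpha\approx\kappa_{a_0}\approx\dots\approx\kappa_{a_k}\approx\beta$ for some colors $a_0,\dots,a_k$.
\end{lemma}
\begin{proof}
We have $\varphi_{W_{u,i}}\varphi_{uv}=\varphi_{W_{v,1-i}}$ for adjacent $u,v$. So for walks $W$ starting at $q$, the map $\varphi_W$ depends only on the last vertex and the parity of $W$. Let $x$ be a lift of $\beta$ connected to $o$. Let $A$ and $B$ be the smallest subtrees of $T_q$ that contain all points $\varphi_W(o_v)$ and all points $\varphi_W(x_v)$, respectively, where $W$ ranges over the walks from $q$ and $v$ is its last vertex. By~\eqref{eq:walk}, every point of $A$ belongs to $\mathcal U(\alpha)$, and every point of $B$ is $x_qV$ with $V\in\mathcal U(\beta)$. If $A$ meets $B$, then $x_q$ is a candidate.

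Otherwise, let $p_0\dots p_k$ be the shortest path from $A$ to $B$. For every closed walk $C$ at $q$, the automorphism $\varphi_C$ preserves $A$ and $B$, so it fixes each $p_j$. Hence $z^j_v=\varphi_W^{-1}(p_j)$ is the same for all walks $W$ from $q$ to $v$. This point lies on $[o_v,x_v]$, so its projection is in $L(v)$. Moreover $\varphi_{vu}(z^j_u)=z^j_v$ for adjacent $u,v$. By (S1), $z^j$ is a lift of $\kappa_{a_j}$, where $a_j=\pi(p_j)$. By Lemma~\ref{lem:median}, all $z^j$ are connected to $o$. The walks of $q$ between consecutive terms of $o,z^0,\dots,z^k,x$ are, in order, an element of $\mathcal U(\alpha)$, single edges, and the inverse of an element of $\mathcal U(\beta)$. All of these are candidates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
Compute the relation $\approx$ on $\alpha$, $\beta$ and the at most $c$ colorings $\kappa_a$. Accept if a chain of related colorings leads from $\alpha$ to $\beta$. This is correct by Lemmas~\ref{lem:axis} and~\ref{lem:bridge}.
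\end{proof}

\section{Digraphs with arbitrary loops}\label{sec:loops}

In this section $H$ satisfies the hypotheses of Theorem~\ref{thm:main}. We add vertices to $H$ so that it acquires a skeleton.

Say that $a$ \emph{covers} two distinct vertices $b,b'$ if $a\notin\{b,b'\}$ and both lie in one neighborhood of $a$. Two vertices of $H$ have at most one cover, since two covers would give a 4-cycle of algebraic girth 0. Call a looped symmetric triangle \emph{thick}. Two thick triangles therefore share at most one vertex.

For each thick triangle $t$, add a looped vertex $z_t$, joined in both directions to the three corners of $t$, and put $t^+=t\cup\{z_t\}$. The resulting digraph $H^+$ retracts to $H$ by sending $z_t$ to a looped corner. Next, for each loopless vertex $a$, add a loopless vertex $\hat a$, joined in both directions to $a$ only. Call the result $\hat H$.

Let $\theta$ exchange $a$ and $\hat a$ and fix all looped vertices. A \emph{link} is a pair of distinct adjacent vertices of $H^+$ that are not both corners of one thick triangle. Let $K$ have the edges $\theta(a)\,b$ and $a\,\theta(b)$ for each link $ab$. Then $\theta$ is an automorphism of $K$.

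\begin{lemma}\label{lem:skel}
The pair $(K,\theta)$ is a skeleton of $\hat H$. The set $L_0$ of all looped vertices and all vertices $\hat a$ is convex.
\end{lemma}
\begin{proof}
The neighborhoods of $\hat a$ equal $\{a\}$ and satisfy all requirements. For $a\in V(H^+)$, define a tree $Y_a$ in $K$ as follows. Join $\theta(a)$ to every $b$ such that $ab$ is a link. For each thick triangle $t$ with corner $a$, join $z_t$ to the two other corners. Each neighborhood $X$ of $a$ is the vertex set of a subtree of $Y_a$ containing $\theta(a)$. All inner vertices of $Y_a$ are in $L_0$, so convexity will follow from (S1).

\emph{(S1).} The edges of $K$ between $\theta(a)$ and the rest of $X$ belong to $Y_a$. Any other edge of $K$ inside $X$ is a link $bb'$ with a looped end and with $b,b'\ne a$. Then $a,b,b'$ form a looped transitive triangle of $H^+$. If this triangle lay in $H$, it would be thick, and $bb'$ would not be a link. So it contains some $z_t$ and two corners of $t$. Since $bb'$ is a link, $z_t$ is one of $b,b'$, and the edge belongs to $Y_a$.

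\emph{(S2).} Let $b\ne b'$ lie in a neighborhood of $a$. We show that their path in $Y_a$ does not depend on $a$. A vertex $\hat a$ lies only in neighborhoods of $a$, so we may assume that $b,b'\in V(H^+)$.
\begin{itemize}
\item Suppose that $b,b'\in t^+$ for some $t$. Then $a\in t^+$, by the uniqueness of covers and because thick triangles share at most one vertex. In each case the path is the one in the star that joins $z_t$ to the corners of $t$.
\item Suppose that $b=z_t$ and $b'\notin t^+$. Then $a$ is a corner of $t$ adjacent to $b'$, and there is only one such corner. This is clear if $b'=z_{t'}$. If $b'\in V(H)$ were adjacent to two corners, the arcs through the third corner could be chosen to complete a 4-cycle of algebraic girth 0.
\item In the remaining case $b,b'\in V(H)$ lie in no common thick triangle. Either $a$ is their unique cover, or $a\in\{b,b'\}$ is looped and the path is the edge $bb'$. These two possibilities cannot both occur, as they would give a looped transitive triangle containing $b$ and $b'$.
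\end{itemize}

\emph{(S3).} Let $a\to b$. The path from $\theta(a)$ to $b$ is empty if $b=\theta(a)$. It is the edge $\theta(a)\,b$ if $ab$ is a link, and it is $\theta(a)\,z_t\,b$ if $a,b$ are distinct corners of $t$. Its image under $\theta$ is the required path in each case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Delete the loops of $G$. Give the list $L_0$ to the vertices that had a loop and the list $V(\hat H)$ to the others. By Lemma~\ref{lem:skel} and Theorem~\ref{thm:skeleton}, the new instance can be solved in polynomial time. Every sequence of moves for the original instance is one for the new instance.

Conversely, take a sequence for the new instance. While a vertex $v$ has a color $\hat a$, all its neighbors have color $a$ and cannot move. So $v$ may keep its previous color during that time. Doing this for all vertices gives a sequence of $H^+$-colorings in which the formerly looped vertices have looped colors. Retracting $H^+$ to $H$ gives a sequence for the original instance.
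\end{proof}

\section{Transitive triangles}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. We reduce from the following problem, which is \cPS-complete~\cite{GKMP}: given a 3-CNF formula and two satisfying assignments, decide whether they are connected through satisfying assignments by flipping one variable at a time. We may assume that no clause contains a variable and its negation. By repeating literals, we may also assume that each clause has three literals, indexed by $\Z_3$.

Let $H$ be the reflexive digraph with the following arcs besides its loops, where $i\in\Z_3$:
\[
T\leftrightarrow F,\qquad T\to a\to s,\qquad F\to b\to s,\qquad s\to y_i\to x_i\to z,\qquad x_i\to x_{i+1}.
\]
All its 4-cycles have vertex set $\{x_0,x_1,x_2,z\}$ and algebraic girth 2. Consider the directed paths $p_0\dots p_6$ of the forms
\[
F\,T\,a\,s\,y_i\,x_i\,z\qquad\text{and}\qquad T\,F\,b\,s\,y_i\,x_i\,z .
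\]
On each of them $N^+(p_{j-1})\cap N^-(p_{j+1})=\{p_j\}$ for $1\le j\le5$. In particular $p_{j-1}\not\to p_{j+1}$. Moreover $z$ is the only common out-neighbor of $x_0,x_1,x_2$. So if we put into $G$ a copy of $H$ colored by the identity, no vertex of this copy can ever move. Arcs to and from the copy confine a vertex to any chosen intersection of neighborhoods. We can thus impose the lists
\[
\{p_j,p_{j+1}\}=N^+(p_j)\cap N^-(p_{j+1})\quad(j\le4),\qquad \{x_i,z\}=N^+(x_{i-1})\cap N^+(x_i).
\]

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For each variable, create a vertex with list $\{T,F\}$. For the $i$-th literal of a clause, create a directed path $u_0\to\dots\to u_5$, where $u_0$ is the vertex of its variable. Give $u_j$ the list $\{p_j,p_{j+1}\}$, using the first form above for a positive literal and the second for a negative one. Say that $u_j$ is \emph{on} if it has color $p_{j+1}$. Then $u_0$ is on exactly when the literal is true, and the arc $u_j\to u_{j+1}$ says exactly that $u_j$ is on whenever $u_{j+1}$ is. Finally, for each clause, create a vertex $v$ with arcs to the last vertices of its three paths.

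The colors $x_0,x_1,x_2$ have no common in-neighbor. So in every coloring each clause has a path whose last vertex is on, and the colors of the variables satisfy the formula. Hence moves give flips between satisfying assignments.

Conversely, represent a satisfying assignment as follows. Switch the paths of true literals entirely on and the others entirely off. Give each clause vertex a color $x_{i+1}$ such that its $i$-th literal is true. This is valid because $x_{i+1}$ has arcs to $z$, $x_{i+1}$ and $x_{i+2}$. Any two such colorings for one assignment are connected. Now consider a flip between satisfying assignments. Each clause has a literal that is true in both, and we first move its clause vertex accordingly. We then switch off the paths of the literals that become false, from $u_5$ down to $u_1$. After that we recolor the variable, and switch on the paths of the literals that become true, from $u_1$ up to $u_5$. So connected assignments give connected colorings. Membership in \cPS{} follows from Savitch's theorem.
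\end{proof}

\section{Every complexity in NP}\label{sec:universal}

In this section we prove Theorem~\ref{thm:universal}. We first reduce the undirected problem to a directed one on instances without sources and sinks. We then make such instances simulate a cellular automaton, and finally we choose the automaton.

\subsection{From digraphs to undirected graphs}

A digraph is \emph{smooth} if every vertex has an in-neighbor and an out-neighbor. Let $D$ be a digraph with a \emph{level} function $\lev\colon V(D)\to\Z_6$ that increases by 1 along each arc. Let $H(D)$ consist of the underlying graph of $D$, a 6-cycle $z_0\dots z_5$, and all edges from $z_i$ to the vertices of $D$ of level $i$. Put $\lev(z_i)=i$. Call the colors in $D$ \emph{lower} and the colors $z_i$ \emph{upper}. The graph $H(D)$ is bipartite: one side consists of the lower colors of even level and the upper colors of odd level.

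\begin{lemma}\label{lem:undirect}
Two $D$-colorings of a smooth digraph are connected if and only if they are connected as $H(D)$-colorings. Moreover, given any instance of \recol{H(D)}, we can in polynomial time either reject it correctly or compute an equivalent instance of \recol{D} whose digraph is smooth (and possibly empty or disconnected).
\end{lemma}
\begin{proof}
Suppose that a vertex $v$ has two neighbors whose colors are both lower or both upper, and have levels $i-1$ and $i+1$. Then the color of $v$ is of the same kind and has level $i$.

For an $H(D)$-coloring $f$, let $U$ be the largest set of vertices with lower colors such that each of them has a neighbor in $U$ one level down and a neighbor in $U$ one level up. Let $Z$ be the set of vertices on cycles whose colors are consecutive vertices $z_i,z_{i+1},\dots$ all the way around. By the observation above, a move preserves the kind and the level of each vertex in $U\cup Z$. Since moves are reversible, $U$ and $Z$ do not change either. Orient $G[U]$ by increasing level. It is smooth, and moves of its vertices are moves between $D$-colorings. This proves the first statement, where $U=V(G)$.

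Now take any instance. If some vertex outside $U$ has a lower color, then some vertex with a lower color, of level $i$ say, has no lower neighbor of level $i+1$ or none of level $i-1$. It can move to $z_{i-1}$ in the first case and to $z_{i+1}$ in the second. Repeating this, we may assume that $\alpha$ and $\beta$ use only upper colors outside their sets $U$. We reject unless these sets, and the levels on them, agree.

For an edge $uv$, let $\partial f(u,v)\in\{-1,0,1\}$ represent $\lev f(v)-\lev f(u)$. We claim that $\alpha$ and $\beta$ are connected if and only if
\begin{itemize}
\item[(i)] their restrictions to $G[U]$ are connected as $D$-colorings, and
\item[(ii)] there is a map $d\colon V(G)\to2\Z$ that vanishes on $U\cup Z$, satisfies $d\equiv\lev\beta-\lev\alpha\pmod 6$, and satisfies $\partial\beta(u,v)=\partial\alpha(u,v)+d(v)-d(u)$ for all edges $uv$.
\end{itemize}
One value of $d$ determines the others, and only its residue modulo 6 matters if $U\cup Z$ is empty. So (ii) can be tested in polynomial time, and the claim implies the lemma.

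We have seen that (i) is necessary. A move of $v$ changes its level by an amount with a unique representative in $\{-2,\dots,2\}$, and it changes every $\partial f(u,v)$ by this integer. The integer is odd exactly when the kind of the color changes. Summing over all moves of $v$ gives $d(v)$ as in (ii).

Conversely, assume (i) and (ii). The moves in (i) remain valid in $G$, because a neighbor outside $U$ of a vertex of $U$ of level $i$ has color $z_i$. For the same reason, $d$ vanishes on all neighbors of $U$. Suppose that $d(v)>0$. Then $v$ and its neighbors have upper colors. If a neighbor $u$ is one level below $v$, then $\partial\alpha(u,v)=1\ge\partial\beta(u,v)$, so $d(u)\ge d(v)$. Passing repeatedly to such neighbors cannot close a cycle, since $d$ vanishes on $Z$. So we find a vertex with $d>0$ and color $z_i$ whose neighbors all have color $z_{i+1}$. Move it to $z_{i+2}$ and decrease its value of $d$ by 2. This preserves (ii). Negative values are treated symmetrically, and when $d=0$ we have reached $\beta$.
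\end{proof}

\subsection{Simulating a cellular automaton}

Let $\Sigma$ be a finite alphabet and $\psi\colon\Sigma^3\to\Sigma$. For a sequence $y$ over $\Sigma$, define
\[
(\psi y)_t=\psi(y_{t-1},y_t,y_{t+1}),\qquad(\delta y)_t=y_{t-1},\qquad\Psi=\delta\psi .
\]
These operators commute. For integers $\Delta>\ell\ge1$, a \emph{$(\Delta,\ell)$-stream} is a sequence $y_0,y_1,\dots$ with $y_{t+\Delta}=(\psi^\ell y)_t$ for all $t\ge\ell$. It is determined by its first $\Delta+\ell$ terms, so it is eventually periodic. For two such streams, the set
\[
I(y,y')=\{s\in\Z: y_{t+s}=y'_t\text{ for all large }t\}
\]
is empty or a residue class. Let \textsc{Shift}$(\psi)$ be the problem of computing it from $\Delta$, $\ell$ and the first $\Delta+\ell$ terms of both streams.

We define a digraph $D_\psi$. For $l,r\in\Sigma^3$, let $F_i(l,r)=l$ if $i\in\Z_6$ is odd, and $F_i(l,r)=(r_2,r_3,\psi(l))$ if $i$ is even. The vertices of $D_\psi$ are the tuples $(i,\tau,l,r)$ with $i\in\Z_6$, $\tau\in\Z_3$ and $l,r\in\Sigma^3$. Such a tuple has \emph{level} $i$, \emph{clock} $\tau$ and \emph{value} $F_i(l,r)$. There is an arc from $a=(i,\tau,l,r)$ to $a'=(i+1,\tau',l',r')$ if
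\[
\tau'=\tau+1\text{ and $l'$ is the value of $a$,}\qquad\text{or}\qquad\tau=\tau'+1\text{ and $r$ is the value of $a'$.}
\]
We say that $a'$ is \emph{ahead} of $a$ in the first case and \emph{behind} it in the second. So the end of an arc that is ahead records the value of the other end. Clocks modulo 3 are a classical device for running a cellular automaton asynchronously~\cite{Nakamura}.

Let $G$ be smooth and connected. Moves preserve levels, so we fix the level of each vertex. The \emph{state} of a coloring consists of the clocks and values of all vertices. A vertex $v$ of level $i$ can \emph{fire} if all its neighbors are ahead of it, all its in-neighbors have the same value $l$, and all its out-neighbors have the same value $r$. Firing adds 2 to its clock and sets its value to $F_i(l,r)$. States obtained by any number of firings are \emph{descendants}.

\begin{lemma}\label{lem:states}
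Two $D_\psi$-colorings of $G$ with the same levels are connected if and only if their states have a common descendant.
\end{lemma}
\begin{proof}
Consider a move of $v$ that keeps its clock. If some neighbor is ahead, that neighbor records the value of $v$. Otherwise both $l$ and $r$ are dictated by the neighbors, as $G$ is smooth. Either way the state is unchanged. If a move takes the clock of $v$ from $\tau$ to $\tau+2$, then all neighbors have clock $\tau+1$, and the move is a firing. Every other move is the reverse of a firing.

Conversely, every firing is achieved by a move. Two colorings with the same state are connected, since any mixture of them is a coloring. Finally, two vertices that can both fire are non-adjacent, so their firings commute. Hence states that are linked by firings and reverse firings have a common descendant.
\end{proof}

Fix a state. For adjacent $u,v$, put $e(u,v)=1$ if $u$ is ahead of $v$, and $e(u,v)=0$ otherwise. Adjacent vertices fire alternately. Let $X^v_j$ be the value of $v$ after its $j$-th firing, with $X^v_0$ its present value. The $j$-th firing of $v$ reads $X^u_{j-e(u,v)}$ from each neighbor $u$. By induction, $X^v_j$ does not depend on the order of the firings. Let $y^v_j$ be the last letter of $X^v_j$.

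If the relation ``behind'' has a cycle, the vertices of that cycle never fire. Otherwise, order the vertices so that each precedes the neighbors that are ahead of it. A \emph{round} fires every vertex once in this order, and it restores $e$. Call the state \emph{live} if all rounds can be carried out.

\begin{lemma}\label{lem:live}
If the first $7n$ rounds can be carried out, the state is live. In that case each $y^v$, after deleting its terms of index less than $4n+5$, is a $(\Delta,\ell)$-stream. Here $\ell$ is half the length of a directed cycle from which $v$ can be reached, and $\Delta-\ell$ is the sum of $e$ over the arcs of this cycle.
\end{lemma}
\begin{proof}
All identities below concern firings that take place. A vertex of odd level copies the value of its in-neighbors. So in its $j$-th firing, for $j\ge2$, a vertex $v$ of even level reads $X^v_{j-1}$ from its out-neighbors. It follows that $X^v_j=(y^v_{j-2},y^v_{j-1},y^v_j)$ for every vertex $v$ and all $j\ge4$. For each arc $u\to v$ and $j\ge5$ we get
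\begin{equation}\label{eq:arc}
y^v_j=\begin{cases}y^u_{j-e(u,v)}&\text{if $v$ has odd level,}\\ (\Psi y^u)_{j-e(u,v)}&\text{if $v$ has even level.}\end{cases}
\end{equation}

Since $G$ is smooth, every vertex $v$ can be reached from a directed cycle by a directed path. Let the cycle have length $2\ell$, and let $E$ be the sum of $e$ over its arcs. Then $E\ge1$, as ``behind'' is acyclic. Put $R_v=\delta^E\Psi^\ell$. The term $(R_vy)_t$ depends only on $y_{t-2n},\dots,y_{t-1}$. Composing~\eqref{eq:arc} around the cycle shows that the sequence of a vertex on the cycle is fixed by $R_v$ from index $2n+5$ on. Composing~\eqref{eq:arc} along the path gives an operator that commutes with $R_v$ and looks back at most $2n$ terms. Therefore
\begin{equation}\label{eq:rec}
y^v_t=(R_vy^v)_t\qquad(t\ge4n+5).
\end{equation}
As $R_v=\delta^{E+\ell}\psi^\ell$, this gives the second statement.

Suppose that the rounds are first blocked at the $j$-th firing of $v$, where $j>7n$. Note that $n\ge6$, so $j\ge6n+6$. For an out-neighbor $w$ we have $e(v,w)+e(w,v)=1$. So by~\eqref{eq:arc}, the value $X^w_{j-e(w,v)}$ is the same for all $w$.

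Let $u,u'$ be in-neighbors of $v$, and put $z_t=y^u_{t-e(u,v)}$ and $z'_t=y^{u'}_{t-e(u',v)}$. The earlier firings of $v$ show that $z_t=z'_t$ for $1\le t<j$. By~\eqref{eq:rec}, the operators $R=R_u$ and $R'=R_{u'}$ fix $z$ and $z'$, respectively, at all indices from $j-2n$ to $j$. Both look back at least 1 and at most $2n$ terms, and they commute. As in the periodicity lemma of Fine and Wilf~\cite{FW}, agreement on a long interval now propagates:
\[
z_j=(Rz)_j=(Rz')_j=(RR'z')_j=(R'Rz')_j=(R'Rz)_j=(R'z)_j=(R'z')_j=z'_j .
\]
So the in-neighbors also present equal values, and $v$ can fire. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:toshift}
On smooth instances, \recol{D_\psi} can be solved in polynomial time with an oracle for \textup{\textsc{Shift}}$(\psi)$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected and that $\alpha,\beta$ have the same levels. By Lemma~\ref{lem:live}, we can test their states for liveness. If a state is not live, some vertex can fire at most $7n$ times, so every vertex can fire at most $8n$ times. We can then compute its terminal descendant, which is unique because firings commute. In a descendant of a live state, every vertex that is behind all its neighbors can fire, and such a vertex exists. So if some state is not live, we accept exactly when both have the same terminal descendant.

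Let both states be live. We claim that they have a common descendant if and only if there is $d\colon V(G)\to\Z$ such that
\begin{itemize}
\item[(a)] $e_\beta(u,v)=e_\alpha(u,v)+d(u)-d(v)$ for all adjacent $u,v$, and $\tau_\beta\equiv\tau_\alpha+2d\pmod3$;
\item[(b)] for every $v$ we have $y^v_{j+d(v)}(\alpha)=y^v_j(\beta)$ for all large $j$.
\end{itemize}
Firing each $v$ exactly $k(v)$ times changes $e(u,v)$ by $k(u)-k(v)$. So for a common descendant, the difference of the numbers of firings satisfies (a) and (b).

For the converse, we show that in a live state any $k\ge0$ with $e(u,v)+k(u)-k(v)\in\{0,1\}$ for all adjacent $u,v$ can be achieved. If $k\neq0$, take the first vertex $v$, in the order of a round, at which $k$ is maximum. A neighbor $u$ behind $v$ would have $k(u)\ge k(v)$, so there is none. Fire $v$, decrease $k(v)$ and repeat. Now take $j$ large. Fire each $v$ exactly $j+d(v)$ times from $\alpha$, and $j$ times from $\beta$. The two resulting states coincide, which proves the claim.

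The solutions of (a), if there are any, are the maps $d_0+3s$ with $s\in\Z$, and we can compute $d_0$. By (a), the sums of $e_\alpha$ and $e_\beta$ agree on every cycle. So $y^v(\alpha)$ and $y^v(\beta)$ give streams with the same parameters, and the oracle returns their set $I_v$. Condition (b) says that $d_0(v)+3s\in I_v$ for all $v$. This is a system of linear congruences in $s$, which can be solved in polynomial time.
\end{proof}

\subsection{The automaton}

Fix $L\in\cNP$. We use a deterministic one-tape verifier $M$ whose input has two tracks, $u$ over $\{0,1,\square\}$ and $w$ over $\{0,1\}$. Let $x$ be the longest prefix of $u$ without $\square$. We require that $x\in L$ if and only if $M$ accepts for some $w$. We also require that $M$ halt in its first cell after exactly $h(|x|)>|x|$ steps, where $h$ is polynomially bounded and computable in polynomial time. This is the usual oblivious simulation: mark off polynomially many cells, and simulate a verifier by a number of full sweeps that depends only on $|x|$. Call a word $u$ of length $m$ \emph{positive} if $M$ accepts within $m$ steps for some $w\in\{0,1\}^m$. Then $u$ is positive if and only if $x\in L$ and $h(|x|)\le m$.

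We build a deterministic machine $\cA$ that runs forever on a tape of any length $m\ge1$ between two walls. The tape has a read-only track $u$, a counter track $w$, a binary timer track, and a work track for a configuration of $M$. The finite control holds a \emph{flag} $b\in\{0,1\}$. Whatever the tape contains, the head sweeps from wall to wall, turning in place when it sees a wall ahead. A \emph{pass} consists of two round trips and takes $4m$ steps. At the start of each pass, the control is reset except for the flag.

In the first round trip, $\cA$ changes the leftmost 0 of the timer to 1, and it notes whether the work track shows acceptance. If it found a 0, the second round trip performs one step of $M$. (It does nothing if $M$ has halted, and it may do anything to a malformed work track.) If it found no 0, the second round trip is a \emph{reset}. The flag is set to 1 if acceptance was noted, $w$ is incremented modulo $2^m$, the timer is cleared, and the work track receives the initial configuration of $M$ on $u$ and the new $w$.

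We write $(u,w,b)$ for the configuration just after a reset and call it a \emph{checkpoint}. Every configuration reaches a checkpoint in $O(m^2)$ steps. From $(u,w,b)$, the next checkpoint is reached after exactly $t_m=4m(m+1)$ steps. It is $(u,w+1,b')$, where $b'=1$ if and only if $b=1$ or $M$ accepts $(u,w)$ within $m$ steps. So the flag is eventually constant, and it is 1 if and only if $b=1$ or $u$ is positive.

For configurations $S,S'$ of length $m$, let
\[
J(S,S')=\{g\in\Z:\cA^{t+g}(S)=\cA^t(S')\text{ for all large }t\}.
\]
Suppose that $S$ reaches $(u,w,b)$ at time $t_0$ and that $S'$ reaches $(u',w',b')$ at time $t_0'$. Then
\begin{equation}\label{eq:J}
J(S,S')=\begin{cases}t_0-t_0'+(w'-w)\,t_m+2^mt_m\Z&\text{if $u=u'$, and $b=b'$ or $u$ is positive,}\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}

Now we define $\psi$. Write a configuration as a word in which one cell carries the control state, the cells to its left carry a mark $\triangleleft$, and the cells to its right carry a mark $\triangleright$. The alphabet $\Sigma$ consists of these cell symbols, a wall $\#$ and an error symbol $\bot$. A pair of consecutive symbols is \emph{good} if it can occur in a sequence $\cdots\#S\#S'\#\cdots$ of configurations, and \emph{bad} otherwise. A word is good if it has no bad pair. On a triple with a bad pair, $\psi$ returns $\bot$. On good triples, $\psi$ keeps walls in place and performs one step of $\cA$. Every finite good word is part of a sequence of configurations separated by walls, so $\psi$ maps good words to good words.

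\begin{lemma}\label{lem:shift}
\textup{\textsc{Shift}}$(\psi)$ can be solved in polynomial time with an oracle for $L$. If the oracle wrongly answers ``no'' to some queries, the output is a subset of the correct set.
\end{lemma}
\begin{proof}
Let $y$ be a $(\Delta,\ell)$-stream. If $y_\ell\dots y_{2\ell+\Delta}$ has a bad pair, then an interval of symbols $\bot$ appears $\Delta$ positions later. It grows with each further shift by $\Delta$, so $y$ is eventually constant $\bot$. Otherwise, by induction, $y$ is good from index $\ell$ on. Its walls then have period $\Delta$ from index $2\ell$ on.

If there are no walls there, this part of $y$ has at most one head. A head at an index $t\ge4\ell$ would produce another one at an index at least $t-\ell+\Delta>t$. So there is none, and $y$ has period $\Delta$ from index $5\ell$ on. If there are walls, $y$ continues as a sequence of configurations separated by walls, and the configuration $\Delta$ positions after $S$ is $\cA^\ell(S)$.

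For each $0\le r<\Delta$ we find all $k\in\Z$ with $r+k\Delta\in I(y,y')$. If neither stream has walls in the long run, we compare their periodic parts, and either all $k$ or none qualify. If only one of them has walls, or if the shift by $r$ does not align the walls, none qualifies. Otherwise, let $S'_1,\dots,S'_p$ be the configurations in one period of the walls of $y'$. Let $S_1,\dots,S_p$ be those of $y$ that lie $r$ positions further right. Then $k$ qualifies if and only if $k\ell\in J(S_i,S'_i)$ for all $i$. By~\eqref{eq:J}, this is a system of linear congruences that we can set up with the oracle and solve.

We output $\emptyset$ if no shift was found. Otherwise we output the smallest residue class that contains all shifts found, which is computed by taking a greatest common divisor. A wrong answer ``no'' can only replace some set in~\eqref{eq:J} by $\emptyset$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

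\begin{proof}
Let $H=H(D_\psi)$. Lemmas~\ref{lem:undirect}, \ref{lem:toshift} and~\ref{lem:shift} give a polynomial-time Turing reduction from \recol{H} to $L$. Wrong answers ``no'' only shrink the sets $I_v$, so they cannot make it accept a negative instance. Hence \recol{H} is in \cNP: run the reduction, and answer ``yes'' to a query only after guessing a witness for it.

It remains to reduce $L$ to \recol{H}. Given $x$, choose $m\ge h(|x|)$ of polynomial size such that $m+1=2\ell$ is a multiple of 6. Put $u=x\square^{m-|x|}$. For $b\in\{0,1\}$, consider the sequence
\[
y=\#S_0\#S_1\#\cdots,\qquad S_0=(u,0,b),\quad S_{j+1}=\cA^\ell(S_j).
\]
For $0\le i\le\ell$, let $X_i(t)$ consist of the terms of $(\delta\Psi)^iy$ with indices $t-2,t-1,t$. Since $y$ is a $(2\ell,\ell)$-stream and $(\delta\Psi)^\ell=\delta^{2\ell}\psi^\ell$, we have $X_\ell(t)=X_0(t)$ for $t\ge4\ell$. So we may read $i$ modulo $\ell$, and
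\[
X_i(t+1)=F_0\bigl(X_{i-1}(t),X_i(t)\bigr)\qquad(t\ge4\ell).
\]
Let $G$ be the directed cycle $v_0\dots v_{2\ell-1}$, where $v_j$ has level $j \bmod 6$. Color $v_{2i+1}$ with clock 0 and $l=r=X_i(4\ell)$. Color $v_{2i}$ with clock 1, $l=X_{i-1}(4\ell)$ and $r=X_i(4\ell)$. This is a $D_\psi$-coloring. After $j$ rounds, $v_{2i+1}$ has value $X_i(4\ell+j)$ and $v_{2i}$ has value $X_i(4\ell+j+1)$. Let $\alpha$ and $\beta$ be the colorings obtained for $b=0$ and $b=1$.

If $x\in L$, then $u$ is positive and the two sequences $y$ eventually coincide. So after sufficiently many rounds the two states are equal. If $x\notin L$, then every head in the first sequence has flag 0 and every head in the second has flag 1. The letters $y^{v_1}_j$ run through these sequences, so the states have no common descendant. By Lemmas~\ref{lem:states} and~\ref{lem:undirect}, $\alpha$ and $\beta$ are connected as $H$-colorings if and only if $x\in L$.
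\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} P. Bonsma and L. Cereceda. Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances. \emph{Theoret. Comput. Sci.} 410, 2009.
\bibitem{BMMN} R. C. Brewster, S. McGuinness, B. Moore and J. A. Noel. A dichotomy theorem for circular colouring reconfiguration. \emph{Theoret. Comput. Sci.} 639, 2016.
\bibitem{Bulatov} A. A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.
\bibitem{CHJ} L. Cereceda, J. van den Heuvel and M. Johnson. Finding paths between 3-colorings. \emph{J. Graph Theory} 67, 2011.
\bibitem{DS} A. Dochtermann and A. Singh. Homomorphism complexes, reconfiguration, and homotopy for directed graphs. \emph{European J. Combin.} 110, 2023.
\bibitem{FW} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16, 1965.
\bibitem{GKMP} P. Gopalan, P. G. Kolaitis, E. Maneva and C. H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. \emph{SIAM J. Comput.} 38, 2009.
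\bibitem{Ito} T. Ito, E. D. Demaine, N. J. A. Harvey, C. H. Papadimitriou, M. Sideri, R. Uehara and Y. Uno. On the complexity of reconfiguration problems. \emph{Theoret. Comput. Sci.} 412, 2011.
\bibitem{Kimura} K. Kimura. Towards an algebraic approach to the reconfiguration CSP. arXiv:2511.22914.
\bibitem{Ladner} R. E. Ladner. On the structure of polynomial time reducibility. \emph{J. ACM} 22, 1975.
\bibitem{LNS20} J. Lee, J. A. Noel and M. Siggers. Reconfiguring graph homomorphisms on the sphere. \emph{European J. Combin.} 86, 2020.
\bibitem{LNS23} J. Lee, J. A. Noel and M. Siggers. Recolouring homomorphisms to triangle-free reflexive graphs. \emph{J. Algebraic Combin.} 57, 2023.
\bibitem{LMS} B. L\'ev\^eque, M. M\"uhlenthaler and T. Suzan. Reconfiguration of digraph homomorphisms. In \emph{STACS}, 2023. arXiv:2205.09210.
\bibitem{MSS} M. M\"uhlenthaler, M. H. Siggers and T. Suzan. Reconfiguring homomorphisms to reflexive graphs via a simple reduction. arXiv:2410.12687.
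\bibitem{Nakamura} K. Nakamura. Asynchronous cellular automata and their computational ability. \emph{Systems, Computers, Controls} 5, 1974.
\bibitem{Sch} K. W. Schwerdtfeger. A computational trichotomy for connectivity of Boolean satisfiability. \emph{J. Satisf. Boolean Model. Comput.} 8, 2014.
\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.
\bibitem{Wrochna18} M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. \emph{J. Comput. System Sci.} 93, 2018.
\bibitem{Wrochna} M. Wrochna. Homomorphism reconfiguration via homotopy. \emph{SIAM J. Discrete Math.} 34, 2020.
\bibitem{Zhuk} D. Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67, 2020.
\end{thebibliography}

\end{document}
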